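\documentclass[aps,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\cmsq}{\,\mathrm{cm}^2}

\begin{document}

\title{Neutrino charge radii from solar neutrino scattering on electrons and deuterons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the neutrino charge radii by comparing the $^8$B electron-scattering
rate in Super-Kamiokande with the flux measured on deuterons in SNO, with the
oscillation parameters fixed by JUNO. No predicted solar flux is needed, and
atomic binding and nuclear recoil matter only at the $10^{-3}$ level. Varying
one radius at a time, we find
$\langle r^2\rangle_{ee}=(0.8\pm1.4)\times10^{-32}\cmsq$, which is more precise
than any terrestrial determination known to us. Adding reactor and accelerator
results gives $-1.5<\langle r^2\rangle_{ee}/10^{-32}\cmsq<1.9$ at 90\% CL.
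This interval is 1.8 times narrower than the latest CONUS+ interval and 2.3
times narrower than that of the global fit. For the tau neutrino, the branch
containing the standard model is
$-12.8<\langle r^2\rangle_{\tau\tau}/10^{-32}\cmsq<2.3$. We also obtain
sign-sensitive bounds on real transition radii.
\end{abstract}
\maketitle

\section{Introduction}

The electromagnetic form factors of neutrinos have been sought in scattering
experiments for more than sixty years \cite{Bernstein,Review}. Among them, the
charge radius (CR) is the only one that the standard model (SM) predicts at a
nearly observable size \cite{Bernabeu,Global},
\begin{equation}
\langle r^2\rangle^{\rm SM}_{ee,\,\mu\mu,\,\tau\tau}=-0.83,\ -0.48,\ -0.30 .
\end{equation}
Throughout, squared radii are in units of $10^{-32}\cmsq$, fluxes are in units
of $10^6\,{\rm cm^{-2}s^{-1}}$, and intervals are at 90\% CL unless stated
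otherwise.

The global fit of Ref.~\cite{Global} gives
$\langle r^2\rangle_{ee}\in[-1.7,6.1]$ and
$\langle r^2\rangle_{\mu\mu}\in[-1.1,0.72]$. It also gives
$|\langle r^2\rangle_{\tau\tau}|\le20$ at $1\sigma$. A recent analysis of
CONUS+ Run 2 finds $\langle r^2\rangle_{ee}\in[-4.99,1.08]$ on the SM branch
\cite{CONUS}. Khan \cite{Khan} obtained from Borexino an interval equal to
$[-1.6,2.5]$ in our convention,\footnote{He quotes $[-0.82,1.27]$. We read his
shift of $g_V$ as $2\sqrt2\pi\alpha\langle r^2\rangle/3G_F$, which is twice
ours. The $\pi$ is absent from his printed formula, but is needed to match his
error on $\sin^2\theta_W$.} using solar-model fluxes and only the statistical
errors of the measured rates. LEP limits $\langle r^2\rangle_{\tau\tau}$ to
several units, provided that the form factor stays linear in $q^2$ up to the
weak scale \cite{Hirsch}.

Jeong, Kim and Youn \cite{JKY} studied solar neutrino scattering on the bound
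electrons of XENON1T \cite{X1T}. They quoted a magnetic moment (MM) below
$0.86\times10^{-7}\mu_B$, a band in the CR--millicharge plane, and
$|\tilde r|<4.30\times10^{-17}$\,cm. The last number corresponds to
$|\langle r^2\rangle|<0.185$, which is nominally stronger than all the limits
above, but the data cannot support it. Such a radius shifts the vector coupling
by $0.0044$ and the solar rate by less than 1\%. This is at most two of the 221
solar events in a sample of about 42\,000, whose Poisson fluctuation is 205.
Even the much cleaner XENONnT data give limits considerably weaker than the
global fit \cite{DeRomeri}. We therefore take Refs.~\cite{Global,CONUS,Khan}
as the results to be improved.

Unlike the MM and the millicharge, a CR gains nothing from a low threshold.
What it requires is a precise rate and an independently known flux.
Super-Kamiokande (SK) provides the first and SNO the second. This comparison
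was applied to the CR by Joshipura and Mohanty \cite{JM}, building on
Ref.~\cite{VFL}. They found $|\langle r^2\rangle_{ee}|<6.9$ and
$|\langle r^2\rangle_{\tau\tau}|<21$, limited by a 20\% error on the predicted
flux. We remove that flux from the problem and include the energy dependence
of the flavor conversion. We also allow for the electron-scattering events
inside SNO's own fit, and for the interference of transition radii with the
weak amplitude. Global oscillation fits have used these data to constrain
general nonstandard interactions \cite{Coloma23}, but to our knowledge they do
not report CR limits.

In Sec.~\ref{sec:data} we express the data as a single ratio. In
Sec.~\ref{sec:cross} we compute this ratio for an arbitrary CR matrix. The
bounds are obtained in Sec.~\ref{sec:fit} and summarized in
Sec.~\ref{sec:concl}. The appendices give the numerical inputs. All numbers
follow from published results by the arithmetic described, without a detector
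simulation.

\section{Event Rate and Flux in the SK and SNO Data}\label{sec:data}

SK expresses its rate as the flux of pure $\nu_e$, with SM couplings, that
would produce it. Phases I--IV give \cite{SK}
\begin{equation}
\Phi_{\rm SK}=2.336\pm0.011\pm0.043=\Phi_B\,F\,(1+y).\label{eq:SK}
\end{equation}
Here $\Phi_B$ is the total $^8$B flux and $F$ is the SM reduction due to
oscillations. The quantity $y$ is the fractional change of the cross section
due to new physics.

We assume three neutrinos, with $\sin^2\theta_{13}=0.0222$ \cite{NuFIT} and the
JUNO values \cite{JUNO}
\begin{equation}
\sin^2\theta_{12}=0.3036\pm0.0064,\qquad
\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\,{\rm eV}^2 .\label{eq:JUNO}
\end{equation}
These come from charged-current (CC) reactions, which a CR does not affect.
Nor does a CR alter the propagation. Its forward-scattering potential is
proportional to the electric charge density, so the electron and proton terms
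cancel in the Sun and in the Earth. The $\nu_e$ survival probability $P(E)$ is
therefore known.

SNO's final analysis fits $\Phi_B$ together with five parameters describing
$P(E)$ \cite{SNO}. Fixing these five at their predicted values gives
(Appendix~\ref{app:SNO})
\begin{equation}
\Phi_{\rm SNO}=5.179\pm0.075 .\label{eq:SNO}
\end{equation}
This number rests mainly on CC and neutral-current (NC) deuteron breakup. The
NC reaction is almost purely axial, and we check in Sec.~\ref{sec:CR} that a
CR has a negligible effect on it.

The SNO fit also contains elastic scattering (ES) events, for which it assumes
the SM cross section. To find their effect, consider an extended likelihood
with signal density $s=s_{\rm CC}+s_{\rm NC}+s_{\rm ES}\propto\Phi_B$ and
background density $b$. Let the true ES density be $(1+y)s_{\rm ES}$.
Linearizing the likelihood equation shows that the fitted $\ln\Phi_B$ moves by
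$wy$, where
\begin{equation}
w=\frac{\int s_{\rm ES}\,s/(s+b)}{\int s^2/(s+b)} .
\end{equation}
Thus $w$ is a weighted average of the ES share of the signal. That share is
7\% in the samples published for the three phases \cite{SNO1,SNO2,SNO3}, and it
is somewhat larger at the lower threshold of the final fit. We allow
$0\le w\le0.15$. This range is an assumption, so in Sec.~\ref{sec:fit} we
repeat the analysis with SNO results that do not need it. To the accuracy
required,
\begin{equation}
\ln\frac{\Phi_{\rm SK}}{F\,\Phi_{\rm SNO}}=(1-w)\ln(1+y),\label{eq:ratio}
\end{equation}
and $\Phi_B$ has dropped out.

\section{Cross Sections with the Charge-Radius Matrix}\label{sec:cross}

\subsection{SM cross section and new couplings}

The low-energy interaction is
\begin{equation}
{\cal L}=-2\sqrt2G_F\,\bar\nu_\beta\gamma^\mu P_L\nu_\alpha\;
\bar e\gamma_\mu\left(L_{\beta\alpha}P_L+R_{\beta\alpha}P_R\right)e .
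\end{equation}
The one-loop SM couplings, which include the SM radii, are \cite{Global}
\begin{equation}
L_0={\rm diag}(0.7231,-0.2728,-0.2706),\qquad
R_0={\rm diag}(0.2293,0.2334,0.2356).
\end{equation}
Write $\langle r^2\rangle=\langle r^2\rangle^{\rm SM}+x$, with $x$ a Hermitian
flavor matrix.\footnote{If there is an anapole moment $a$, our bounds apply to
$\langle r^2\rangle-6a$.} The factor $q^2$ in the form factor $q^2x/6$ cancels
the photon propagator and leaves a vector contact term of strength $e^2x/6$.
In the convention of Refs.~\cite{Review,Global,JKY},
\begin{equation}
L=L_0+\xi x,\qquad R=R_0+\xi x,\qquad
\xi=\frac{\pi\alpha}{3\sqrt2G_F}\times10^{-32}\cmsq=0.01190 .
\end{equation}

An incoming flavor vector $\psi$ scatters into flavor $\beta$ with couplings
$(L\psi)_\beta$ and $(R\psi)_\beta$. Summing over $\beta$ and averaging over
$\psi$ with the density matrix $\rho$ gives the known formula
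\cite{KS,Coloma22}
\begin{equation}
\frac{d\sigma}{dT}=\frac{2G_F^2m_e}{\pi}\,\Tr\rho\left[L^2+
\Big(1-\frac TE\Big)^2R^2-\frac{m_eT}{2E^2}(LR+RL)\right],\label{eq:dsig}
\end{equation}
where $T$ is the electron kinetic energy. QED corrections multiply the three
terms by flavor-independent functions \cite{BKS} and almost cancel in the
ratios below.

The averages over the SK sample are (Appendix~\ref{app:avg})
\begin{equation}
\rho_{ee}=0.3322,\qquad \eta\equiv\big\langle(1-T/E)^2\big\rangle=0.070,\qquad
\kappa\equiv\big\langle m_eT/E^2\big\rangle=0.043 .
\end{equation}
Correlations of $\rho$ with the kinematic factors change the rate by about
$10^{-4}$ and are dropped. The combination
$S_\alpha=L_{0\alpha}^2+\eta R_{0\alpha}^2-\kappa L_{0\alpha}R_{0\alpha}$
equals $0.5194$, $0.0810$ and $0.0799$ for $e$, $\mu$ and $\tau$. Using the mean
of the last two, we obtain
\begin{equation}
S\equiv\sum_\alpha\rho_{\alpha\alpha}S_\alpha=0.2262,\qquad F=S/S_e=0.4356 .
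\label{eq:F}
\end{equation}

\subsection{Bound electrons and nuclear recoil}

Reference~\cite{JKY} stresses that the rest of the atom takes up momentum. In
SK the energy transfer is some $10^4$ times the largest binding energy, so the
neutrino strikes a single electron of momentum $\mathbf p$ and the remnant
recoils with $-\mathbf p$. Terms linear in $\mathbf p$ average to zero. The
leading corrections are of the order of the mean kinetic and binding energies
divided by $m_e$ \cite{PW}.

The ten electrons of a water molecule have a total energy of $-2.08$\,keV. The
virial theorem then gives $\langle\mathbf p^2\rangle/2m_e^2=4\times10^{-4}$. The
kinetic energy of the remnant is smaller by a further factor
$m_e/M=3\times10^{-5}$. Equation~(\ref{eq:dsig}) therefore holds for the bound
electrons at the $10^{-3}$ level.

\subsection{Charge-radius contribution}\label{sec:CR}

Equation~(\ref{eq:dsig}) is quadratic in $x$. Define
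$k_\alpha=2L_{0\alpha}+2\eta R_{0\alpha}-\kappa(L_{0\alpha}+R_{0\alpha})$, which
equals $1.437$, $-0.511$ and $-0.507$ for the three flavors. Then
\begin{align}
y&=\frac{\xi}{S}\sum_{\alpha\beta}\frac{k_\alpha+k_\beta}{2}\,
\rho_{\beta\alpha}x_{\alpha\beta}+\frac{\xi^2(1+\eta-\kappa)}{S}\,\Tr\rho x^2
\nonumber\\
&=0.0526\sum_{\alpha\beta}\frac{k_\alpha+k_\beta}{2}\,
\rho_{\beta\alpha}x_{\alpha\beta}+6.43\times10^{-4}\,\Tr\rho x^2 .\label{eq:y}
\end{align}
The $^8$B neutrinos arrive mostly as $\nu_2$, so $\rho$ has large off-diagonal
entries. Transition radii thus enter \emph{linearly}, a term that is missed if
the flux is treated as an incoherent mixture of flavors.

We can now check the NC reaction in SNO. The vector current supplies about 3\%
of its rate, through interference with the axial current \cite{Nakamura}. A CR
acts as a shift $\xi x$ of $\sin^2\theta_W$ in the isovector coupling
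$1-2\sin^2\theta_W=0.52$. It therefore changes the NC rate by a fraction of
about $1.4\times10^{-3}\,\Tr\rho x$. NC events carry about a third of the weight
in Eq.~(\ref{eq:SNO}). The slopes in Eq.~(\ref{eq:y}) then change by less than
3\%, which we neglect.

\subsection{Magnetic moment and millicharge}

Data at keV energies limit the effective solar MM to $6.4\times10^{-12}\mu_B$
\cite{XnT} and the millicharges $\varepsilon$ to about $10^{-12}$ \cite{GT}. We
do not improve these limits, but we need to know that neither quantity can
imitate a CR in SK.

An MM of this size adds
$(\pi\alpha^2/m_e^2)(\mu_\nu/\mu_B)^2(1/T-1/E)$ to $d\sigma/dT$, which gives
$y\sim10^{-4}$. A millicharge acts like a radius of magnitude
$3|\varepsilon|/m_eT$, which is below $0.05$ in our units for $T>5\MeV$. Our
bounds thus hold for any allowed MM and millicharge. In particular, they cut
the band in the CR--millicharge plane of Ref.~\cite{JKY} down to a bounded
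region.

\section{Fitting}\label{sec:fit}

\begin{table}[t]
\caption{Errors on the left-hand side of Eq.~(\ref{eq:ratio}).}\label{tab:err}
\begin{tabular}{lc}
\hline\hline
Source & Error (\%)\\ \hline
SK rate, Eq.~(\ref{eq:SK}) & 1.90\\
SNO fit, Eq.~(\ref{eq:SNO}) & 1.44\\
Deuteron cross sections & 1.5\\
Effective SK threshold & 0.6\\
$\theta_{12}$ & 0.25\\
$\Delta m^2_{21}$, matter densities, spectrum, QED, binding & 0.4\\ \hline
Total in quadrature & 2.92\\ \hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:err} lists the errors. We add a separate 1.5\% for the deuteron
cross sections, in view of the 1--2\% spread among calculations
\cite{Nakamura,Baroni}. The error from $\theta_{12}$ is small because a
$1\sigma$ increase raises $F$ by 1.0\% and lowers $\Phi_{\rm SNO}$ by 1.2\%.
Equations~(\ref{eq:SK}), (\ref{eq:SNO}), (\ref{eq:ratio}) and (\ref{eq:F}) give
\begin{equation}
(1-w)\ln(1+y)=0.0349\pm0.0292 .
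\end{equation}
The 90\% interval for $w=0.15$ contains those for all smaller $w$, so we adopt
it:
\begin{equation}
y=0.042\pm0.036,\qquad -0.0154<y<0.1024 .\label{eq:ybound}
\end{equation}
This agrees with the SM at $1.2\sigma$. Equations~(\ref{eq:y}) and
(\ref{eq:ybound}) constrain a general matrix $x$. We now take one entry at a
time.

\paragraph*{Electron neutrino.}
Here $y=0.0251\,x_{ee}+2.14\times10^{-4}x_{ee}^2$, so that
\begin{equation}
\langle r^2\rangle_{ee}=0.8\pm1.4,\qquad -1.4<\langle r^2\rangle_{ee}<3.1
\qquad\text{(solar)}.\label{eq:ee}
\end{equation}
A second solution near $-120$ is excluded by terrestrial data
\cite{Global,CONUS}.

As a check, we replace Eq.~(\ref{eq:SNO}) by SNO results in which the ES
normalization was left free, so that $w=0$.
\begin{itemize}
\item The CC fluxes of the three phases \cite{SNO1,SNO2,SNO3}, with symmetrized
errors, are $1.76\pm0.055\pm0.09$, $1.68\pm0.06\pm0.085$ and
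$1.67\pm0.045\pm0.075$. Their weighted mean is $1.70\pm0.056$. The error becomes
$0.088$ if the systematic errors are fully correlated.
\item The NC fluxes $5.14\pm0.20$ \cite{LETA} and $5.54\pm0.47$ \cite{SNO3}
average to $5.20\pm0.19$.
\end{itemize}
We divide the CC flux by its survival probability $0.327$
(Appendix~\ref{app:SNO}) and average it with the NC flux. We neglect the CC--NC
correlation, whose statistical part is negative. This gives $\Phi_B=5.20\pm0.13$
and $\langle r^2\rangle_{ee}=0.4\pm1.4$. With fully correlated CC systematics
the two errors are $0.15$ and $1.6$. The check agrees with Eq.~(\ref{eq:ee}) and
uses neither $w$ nor SNO's correlation matrix.

The solar result is independent of the terrestrial ones. We convert each
published 90\% interval on the SM branch into a Gaussian. This gives
$-1.96\pm1.85$ for CONUS+ \cite{CONUS}, and $2.85\pm3.7$, $2.2\pm5.3$ and
$1.45\pm6.4$ for TEXONO, LSND and LAMPF \cite{Global}. We omit the older
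coherent-scattering data, which may overlap with
Ref.~\cite{CONUS}.\footnote{Reference~\cite{Global} multiplies the radius by a
form factor within 15\% of unity for these three experiments. We ignore it,
since together they carry only 14\% of the weight.} These four average to
$-0.6\pm1.5$. Adding Eq.~(\ref{eq:ee}) gives our main result,
\begin{equation}
\boxed{\ \langle r^2\rangle_{ee}=(0.2\pm1.0)\times10^{-32}\cmsq,\qquad
-1.5<\frac{\langle r^2\rangle_{ee}}{10^{-32}\cmsq}<1.9\ }\label{eq:main}
\end{equation}
with $\chi^2=2.3$ for four degrees of freedom. Using the weaker version of the
check instead gives $-0.1\pm1.1$.

The width of the interval in Eq.~(\ref{eq:main}) is 3.4. It is to be compared
with 7.8 for the global fit, 6.1 for CONUS+, and 5.0 for our average of the
terrestrial data alone. It is also below the width 4.2 of Ref.~\cite{Khan},
which omits the experimental systematic errors.

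\paragraph*{Tau neutrino and transition radii.}
For a single real entry, Eq.~(\ref{eq:y}) reads $y=ax+bx^2$, with coefficients
that depend on $\theta_{23}$ and $\delta_{\rm CP}$. We allow any
$\delta_{\rm CP}$ and $0.43\le\sin^2\theta_{23}\le0.60$, which covers the
$3\sigma$ range of Ref.~\cite{NuFIT}. Table~\ref{tab:res} gives intervals valid
over this whole range.

For $\tau\tau$, both coefficients are proportional to $\rho_{\tau\tau}$, and the
smallest value gives the widest interval. For the transition entries we use the
smallest $|a|$. We pair it with the smallest $b$ on the side where the rate
rises, and with the largest $b$ on the side where it falls.

\begin{table}[t]
\caption{Solar bounds at 90\% CL on the branch containing the SM, one entry at a
time. Transition radii are taken real in the standard phase convention for the
mixing matrix.}\label{tab:res}
\begin{tabular}{cccc}
\hline\hline
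Entry & $10^2a$ & $10^4b$ & $\langle r^2\rangle/10^{-32}\cmsq$\\ \hline
$ee$ & $2.51$ & $2.14$ & $[-1.4,\ 3.1]$\\
$\tau\tau$ & $-0.632$ & $1.52$ & $[-12.8,\ 2.3]$\\
$e\mu$ & $0.926$ & $3.55$--$4.9$ & $[-1.8,\ 8.4]$\\
$e\tau$ & $-0.974$ & $3.66$--$5.0$ & $[-8.1,\ 1.7]$\\
$\mu\tau$ & $1.54$ & $4.3$ & $[-1.0,\ 5.7]$\\ \hline\hline
\end{tabular}
\end{table}

To compare with the global fit, we also let $x_{ee}$ float within its
terrestrial value $0.24\pm1.53$. The $\nu_\tau$ part of $y$ is then
$0.036\pm0.053$. Hence $\langle r^2\rangle_{\tau\tau}\in[-11,3]$ at $1\sigma$,
about three times narrower than the $[-20,20]$ of Ref.~\cite{Global}. At 90\% CL
the interval is $[-15,11]$.

A total rate cannot remove the second branch, which in the one-entry fit lies
within $\langle r^2\rangle_{\tau\tau}\in[38,54]$. That branch is outside the
$1\sigma$ range of Ref.~\cite{Global}. It is excluded by LEP under the
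assumption stated in the Introduction.

The second branches of the transition radii lie at $|x|>24$ and are excluded by
terrestrial data. The CONUS+ amplitude vanishes midway between its two
branches, at $\langle r^2\rangle_{ee}=-26.5$ \cite{CONUS}. Its upper limit on
the rate therefore implies
$|x_{e\mu}|^2+|x_{e\tau}|^2\lesssim27.5^2-25.6^2\simeq10^2$. Our interval for
$e\tau$ is half as wide as this one. The second $\mu\tau$ branch would triple
the measured $\nu_\mu e$ cross section \cite{CHARM}. Muon-neutrino data already
limit $|x_{e\mu}|$ and $|x_{\mu\tau}|$ at about the level of
Table~\ref{tab:res}, so for these two entries the new information is the
sensitivity to the sign.

\section{Conclusion}\label{sec:concl}

The ratio of solar neutrino scattering on electrons and on deuterons tests the
neutrino--electron cross section to about 3.5\%. Together with terrestrial data
it gives $-1.5<\langle r^2\rangle_{ee}/10^{-32}\cmsq<1.9$, the narrowest
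supported interval that we know of. The $1\sigma$ error is now close to the size
of the SM prediction. The same ratio improves the scattering limit on the
$\nu_\tau$ radius by a factor of about three on the SM branch.

These results treat published errors as Gaussian and, except where stated, vary
one radius at a time. The solar data measure one combination, which for diagonal
radii is approximately $x_{ee}-0.36(x_{\mu\mu}+x_{\tau\tau})$. They are
therefore about 3.5 times less sensitive to a flavor-universal shift than to
$x_{ee}$ alone.

\appendix
\section{Estimate of the spectrum averages}\label{app:avg}

We use the approximation $\lambda(E)\propto E^2(15.1-E)^{2.75}$ for the $^8$B
spectrum, with $E$ in MeV \cite{Raffelt}. We model the SK weighting by a step at
true kinetic energy $T_0$.

To fix $T_0$, note that the flux fit weights each energy bin by
(expected rate/statistical error)$^2$. For the SK-IV rate table of
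Ref.~\cite{SK16}, the weighted mean of the reconstructed energy is $7.6\MeV$.
Let $N$ be the expected spectrum, $W$ the weight per event and
$\sigma\approx1.2\MeV$ the resolution. Smearing makes the mean true energy lower
by $\int W'\sigma^2N/\int WN\approx0.4\MeV$, which gives $7.2\MeV$. A step at
$T_0=5.25\MeV$ has mean $7.3\MeV$. We take $T_0=5.25\pm0.5\MeV$, where the error
also allows for the other SK phases. Since $T_{\max}\simeq E-0.25\MeV$, neutrino
energies have weight $\lambda(E)(E-5.5\MeV)$.

With $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$, adiabatic conversion
gives the daytime survival probability $P_d$ and the mean night--day difference
$\Delta P$ \cite{Blennow},
\begin{gather}
P_d=s_{13}^4+\tfrac12c_{13}^4(1+\cos2\theta_{12}\cos2\theta_m),\qquad
\Delta P=-c_{13}^6\cos2\theta_m\sin^22\theta_{12}\frac{EV_\oplus}{\Delta m^2_{21}},\\
\cos2\theta_m=\frac{\cos2\theta_{12}-\beta}
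{\sqrt{(\cos2\theta_{12}-\beta)^2+\sin^22\theta_{12}}},\qquad
\beta=\frac{2EV_\odot c_{13}^2}{\Delta m^2_{21}}=0.1803\,\frac{E}{\rm MeV}.
\end{gather}
Here $V_\odot=6.81\times10^{-12}$\,eV is the mean potential in the production
region \cite{Holanda}, and $V_\oplus=1.22\times10^{-13}$\,eV corresponds to the
upper mantle. Table~\ref{tab:avg} lists $P=P_d+\Delta P/2$ and the kinematic
factors averaged over $T_0<T<T_{\max}$.

\begin{table}[h]
\caption{Trapezoidal evaluation of the SK averages.}\label{tab:avg}
\begin{tabular}{cccccc}
\hline\hline
$E$ (MeV) & Weight & $-\cos2\theta_m$ & $P$ & $(1-T/E)^2$ & $m_eT/E^2$\\ \hline
6.5 & 0.0747 & 0.646 & 0.3599 & 0.015 & 0.070\\
7.5 & 0.1417 & 0.722 & 0.3465 & 0.034 & 0.057\\
8.5 & 0.1852 & 0.778 & 0.3367 & 0.053 & 0.048\\
9.5 & 0.1963 & 0.820 & 0.3296 & 0.071 & 0.041\\
10.5 & 0.1745 & 0.853 & 0.3243 & 0.088 & 0.036\\
11.5 & 0.1280 & 0.877 & 0.3204 & 0.103 & 0.032\\
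12.5 & 0.0721 & 0.897 & 0.3175 & 0.116 & 0.029\\
13.5 & 0.0253 & 0.912 & 0.3154 & 0.128 & 0.026\\
14.5 & 0.0022 & 0.924 & 0.3138 & 0.139 & 0.024\\ \hline
Mean & & 0.8065 & 0.3322 & 0.070 & 0.043\\ \hline\hline
\end{tabular}
\end{table}

The endpoint correction to the trapezoidal rule changes the mean of $P$ by
$0.0003$. Lowering $T_0$ by $0.5\MeV$ raises it by $0.002$ and raises $F$ by
0.6\%. A 3\% change of $V_\odot$ moves $F$ and $\Phi_{\rm SNO}$ by about 0.4\% in
opposite directions, leaving 0.1\% in their product. A 20\% change of $V_\oplus$
at either site gives at most 0.3\%. A shift of $0.1\MeV$ in the mean neutrino
energy gives 0.15\%.

For the remaining entries of $\rho$, use the orthonormal flavor vectors
\begin{equation}
\begin{gathered}
u_1=(c_{13},-s_{13}s_{23}e^{i\delta_{\rm CP}},-s_{13}c_{23}e^{i\delta_{\rm CP}}),
\qquad u_2=(0,c_{23},-s_{23}),\\
u_3=(s_{13}e^{-i\delta_{\rm CP}},c_{13}s_{23},c_{13}c_{23}).
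\end{gathered}
\end{equation}
In this basis $\rho_{33}=s_{13}^2$,
$\rho_{11}=(\rho_{ee}-s_{13}^4)/c_{13}^2=0.339$ and $\rho_{22}=0.639$. The only
off-diagonal entry is
$\rho_{12}=-\frac12c_{13}^2\sin2\theta_{12}\langle\cos2\theta_m\rangle=0.363$,
in which we neglect an Earth effect below 1\%. Rotating back gives
\begin{equation}
\begin{aligned}
\rho_{\tau\tau}&=0.639s_{23}^2+0.029c_{23}^2+0.108s_{23}c_{23}\cos\delta_{\rm CP}
&&\in[0.237,\,0.448],\\
{\rm Re}\,\rho_{e\mu}&=0.359c_{23}-0.047s_{23}\cos\delta_{\rm CP}&&\ge0.190,\\
{\rm Re}\,\rho_{e\tau}&=-0.359s_{23}-0.047c_{23}\cos\delta_{\rm CP}&&\le-0.199,\\
{\rm Re}\,\rho_{\mu\tau}&=-0.610s_{23}c_{23}
-0.054\cos2\theta_{23}\cos\delta_{\rm CP}&&\le-0.288 .
\end{aligned}
\end{equation}
For a real transition entry, the coefficients in Table~\ref{tab:res} are
$a=0.0526\,(k_\alpha+k_\beta)\,{\rm Re}\,\rho_{\alpha\beta}$ and
$b=6.43\times10^{-4}(\rho_{\alpha\alpha}+\rho_{\beta\beta})$.

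\section{Estimate of the SNO flux}\label{app:SNO}

SNO writes $P_d=c_0+c_1\epsilon+c_2\epsilon^2$ and
$\Delta P/P=a_0+a_1\epsilon$, with $\epsilon=E/{\rm MeV}-10$. It finds
$\Phi_B=5.25\pm0.20$ and the values in Table~\ref{tab:SNO} \cite{SNO}. We add
statistical and systematic errors in quadrature and apply the published
correlations to the total errors. The correlations of $\Phi_B$ with
$(c_0,c_1,c_2,a_0,a_1)$, and those among the five parameters, are
\begin{equation}
\mathbf v=\begin{pmatrix}-0.723\\0.302\\-0.168\\0.028\\-0.012\end{pmatrix},\qquad
C=\begin{pmatrix}
1&-0.299&-0.366&-0.376&0.129\\
-0.299&1&-0.206&0.219&-0.677\\
-0.366&-0.206&1&0.008&-0.035\\
-0.376&0.219&0.008&1&-0.297\\
0.129&-0.677&-0.035&-0.297&1\end{pmatrix}.
\end{equation}
We obtain the predicted parameters by interpolation. At $E=7$, $10$ and
$13\MeV$, Appendix~\ref{app:avg} gives $P_d=0.3496$, $0.3213$, $0.3087$ and
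$\Delta P/P=0.0178$, $0.0335$, $0.0485$.

\begin{table}[h]
\caption{SNO parameters, with pulls
$z=(\text{predicted}-\text{measured})/\text{error}$.}\label{tab:SNO}
\begin{tabular}{cccccc}
\hline\hline
 & Measured & Error & Predicted & $z$ & $C^{-1}\mathbf v$\\ \hline
$c_0$ & $0.317$ & $0.0184$ & $0.3213$ & $0.234$ & $-1.120$\\
$c_1$ & $0.0039$ & $0.0080$ & $-0.0068$ & $-1.338$ & $-0.140$\\
$c_2$ & $-0.0010$ & $0.00326$ & $0.00087$ & $0.574$ & $-0.607$\\
$a_0$ & $0.046$ & $0.0338$ & $0.0335$ & $-0.370$ & $-0.387$\\
$a_1$ & $-0.016$ & $0.0271$ & $0.0051$ & $0.779$ & $-0.098$\\ \hline\hline
\end{tabular}
\end{table}

The table gives $\mathbf z^TC^{-1}\mathbf v=-0.356$ and
$\mathbf v^TC^{-1}\mathbf v=0.860$. Conditioning the Gaussian on the predicted
parameters then yields
\begin{equation}
\Phi_{\rm SNO}=5.25-0.20\times0.356\pm0.20\sqrt{1-0.860}=5.179\pm0.075 .
\end{equation}
Dividing the last column by the errors gives the response of the fitted flux to
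each parameter. The ratios of the $c_1$ and $c_2$ responses to the $c_0$
response are $\langle\epsilon\rangle=0.3$ and $\langle\epsilon^2\rangle=3.1$.
The three interpolation points thus span the energies that matter. The same
moments give the mean survival probability $0.327$ used for the CC check in
Sec.~\ref{sec:fit}.

\begin{thebibliography}{99}
\bibitem{Bernstein} J. Bernstein, M. Ruderman and G. Feinberg, Phys. Rev. {\bf 132}, 1227 (1963).
\bibitem{Review} C. Giunti and A. Studenikin, Rev. Mod. Phys. {\bf 87}, 531 (2015).
\bibitem{Bernabeu} J. Bernabeu, L. G. Cabral-Rosetti, J. Papavassiliou and J. Vidal, Phys. Rev. D {\bf 62}, 113012 (2000).
\bibitem{Global} M. Atzori Corona, M. Cadeddu, N. Cargioli, F. Dordei, C. Giunti and C. A. Ternes, arXiv:2504.05272.
\bibitem{CONUS} {\it A Covariance Matrix Approach to the CONUS+ Run 2 CE$\nu$NS Data: Standard Model Tests and New Physics Constraints}, arXiv:2612.13585.
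\bibitem{Khan} A. N. Khan, arXiv:1709.02930.
\bibitem{Hirsch} M. Hirsch, E. Nardi and D. Restrepo, Phys. Rev. D {\bf 67}, 033005 (2003).
\bibitem{JKY} J. Jeong, J. E. Kim and S. Youn, arXiv:2105.01842.
\bibitem{X1T} XENON Collaboration, Phys. Rev. D {\bf 102}, 072004 (2020).
\bibitem{DeRomeri} V. De Romeri, D. K. Papoulias, F. Pompa and C. A. Ternes, arXiv:2610.38734.
\bibitem{JM} A. S. Joshipura and S. Mohanty, arXiv:hep-ph/0108018.
\bibitem{VFL} F. L. Villante, G. Fiorentini and E. Lisi, Phys. Rev. D {\bf 59}, 013006 (1999).
\bibitem{Coloma23} P. Coloma, M. C. Gonzalez-Garcia, M. Maltoni, J. P. Pinheiro and S. Urrea, arXiv:2305.07698.
\bibitem{SK} Super-Kamiokande Collaboration, Phys. Rev. D {\bf 109}, 092001 (2024).
\bibitem{NuFIT} I. Esteban {\it et al.}, JHEP {\bf 12}, 216 (2024).
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{SNO} SNO Collaboration, Phys. Rev. C {\bf 88}, 025501 (2013).
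\bibitem{SNO1} SNO Collaboration, Phys. Rev. Lett. {\bf 89}, 011301 (2002).
\bibitem{SNO2} SNO Collaboration, Phys. Rev. C {\bf 72}, 055502 (2005).
\bibitem{SNO3} SNO Collaboration, Phys. Rev. Lett. {\bf 101}, 111301 (2008).
\bibitem{KS} K. A. Kouzakov and A. I. Studenikin, Phys. Rev. D {\bf 95}, 055013 (2017).
\bibitem{Coloma22} P. Coloma, M. C. Gonzalez-Garcia, M. Maltoni, J. P. Pinheiro and S. Urrea, arXiv:2204.03011.
\bibitem{BKS} J. N. Bahcall, M. Kamionkowski and A. Sirlin, Phys. Rev. D {\bf 51}, 6146 (1995).
\bibitem{PW} R. Plestid and M. B. Wise, arXiv:2403.12184.
\bibitem{Nakamura} S. Nakamura {\it et al.}, Nucl. Phys. A {\bf 707}, 561 (2002).
\bibitem{XnT} XENON Collaboration, Phys. Rev. Lett. {\bf 129}, 161805 (2022).
\bibitem{GT} C. Giunti and C. A. Ternes, Phys. Rev. D {\bf 108}, 095044 (2023).
\bibitem{Baroni} A. Baroni and R. Schiavilla, Phys. Rev. C {\bf 96}, 014002 (2017).
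\bibitem{LETA} SNO Collaboration, Phys. Rev. C {\bf 81}, 055504 (2010).
\bibitem{CHARM} CHARM II Collaboration, Phys. Lett. B {\bf 335}, 246 (1994).
\bibitem{Raffelt} G. G. Raffelt, {\it Stars as Laboratories for Fundamental Physics} (University of Chicago Press, 1996).
\bibitem{SK16} Super-Kamiokande Collaboration, Phys. Rev. D {\bf 94}, 052010 (2016).
\bibitem{Blennow} M. Blennow, T. Ohlsson and H. Snellman, Phys. Rev. D {\bf 69}, 073006 (2004).
\bibitem{Holanda} P. C. de Holanda, W. Liao and A. Yu. Smirnov, Nucl. Phys. B {\bf 702}, 307 (2004).
\end{thebibliography}

\end{document}
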